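\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Nonintersecting paths with arbitrary initial condition\\ and arbitrary drifts}
\author{Claude}
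\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the first steps of $N$ nonintersecting geometric random walks as $N\to\infty$. Breuer and Duits found the local limit for equidistant starting points and equal drifts. We remove both assumptions. Suppose that the starting points converge locally to an infinite set, and that the sum of the reciprocal distances to the starting points above the point of observation tends to infinity. Then every limit belongs to an explicit one-parameter family of determinantal processes, so the $N$ drifts act through a single number. This M\"untz-type condition is also necessary for the conclusion to hold for all drifts. We obtain a rate of convergence of optimal order as well.
\end{abstract}

\section{Introduction}

Nonintersecting random walks are among the basic solvable models in the theory of random matrices and random tilings. Far from the starting points their local correlations are expected, and often known, to be given by the sine kernel. During the first few steps this cannot be so, because the walkers remember where they started. In this paper we ask what else they remember.

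We work with the model of Breuer and Duits \cite{BD}, a relative of the Schur process \cite{Ok,OR}. Its parameters are the starting points, numbers $\alpha_r$ attached to the steps, and $N$ drifts $\beta_j$. The main asymptotic result of \cite{BD}, their Theorem 2.7, identifies the limit near the starting line when the starting points form an arithmetic progression (a staircase) and all the drifts are equal. The proof is a steepest descent analysis of a double contour integral that is special to the staircase. In general, the known formulas for the kernel \cite{BD,IS} involve Schur polynomials of arbitrary shape in arbitrary variables.

We allow arbitrary starting points and arbitrary drifts, both depending on $N$. Suppose that the starting points, seen from the point of observation, converge to an infinite set $\cA$. We show that the limit depends only on $\cA$, on the $\alpha_r$ and on one further number, provided that the sum of $1/a$ over the positive starting points $a$ tends to infinity. The drifts need not have a limiting distribution or be bounded away from zero. The starting points need not have a density or a limit shape. Conversely, if the sum stays bounded, then some choice of drifts produces a limit outside our family.

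For equal drifts, the passage to general starting points follows known lines. Katori and Tanemura \cite{KT} described Dyson's model with infinitely many particles by means of Weierstrass products; see \cite{AL,Mi} for recent work on infinite Brownian systems. Katori \cite{Ka} and Esaki \cite{Es} found kernels for identically distributed symmetric walks with arbitrary finite initial data, and treated infinite equidistant data. Gorin and Petrov \cite{GP} proved convergence to the sine kernel at times $1\ll T\ll N$ for identically distributed Bernoulli walks with general initial data. Our limiting kernel is a geometric counterpart of the kernels in \cite{KT,GP}. The new point is that it remains the limit when the drifts are unequal. This amounts to ratio asymptotics for Schur polynomials with neither the shape nor the variables special, in contrast with \cite{GPa}, where almost all variables equal one, and \cite{Li}, where the shape is almost a staircase.

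The proof does not use steepest descent. We write the building blocks of the kernel as exact averages of those for equal drifts, with a random number of the lowest walkers deleted. Descartes' rule of signs and a summation by parts of Stein type show that the effect of this number is sharply concentrated. The averaging comes from a Newton expansion with positive coefficients, a device familiar from the work of Hausdorff and Feller on generalized moment sequences \cite{Fe,Ha}.

We do not treat finite limit sets $\cA$ or times that grow with $N$, and we do not classify the limits that occur when our condition fails.

Section 2 describes the model and states the results. Section 3 contains the proofs.

\section{Statement of the results}

\subsection{Nonintersecting paths}

Fix a sequence $\alpha=(\alpha_1,\alpha_2,\dots)$ in $(0,1)$. For each $N$ we are given integers $0=k_1<\dots<k_N$ and drifts $\beta_1,\dots,\beta_N\in(0,1)$. The walkers start at the heights $k_j$, make $N$ upward steps and then $N$ downward steps, and end at $0,\dots,N-1$. A jump of size $m\ge0$ has weight $\alpha_r^m$ in the $r$-th upward step and weight $\beta_{N+1-r}^m$ in the $r$-th downward step. The paths are conditioned not to intersect.

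We observe the paths near a height $x(N)\in\bbZ$, which we take as the origin from now on. The initial configuration is then
\[
A_N=\{k_j-x(N):1\le j\le N\}.
\]
Let $X(s)$ be the set of heights after $s$ steps. For $X=\{x_1<\dots<x_N\}$ put $|X|=\sum x_i$ and
\[
h_X(\beta)=\frac{\det(\beta_j^{x_i})_{i,j=1}^N}{\det(\beta_j^{i-1})_{i,j=1}^N},
\qquad I(X)=\frac{h_X(\beta)}{h_X(1,\dots,1)}.
\]
Thus $h_X$ is a Schur (Laurent) polynomial. It is positive, and $h_X(1,\dots,1)$ is proportional to $\prod_{i<j}(x_j-x_i)$. By Pieri's rule, $X(0),\dots,X(N)$ is a Markov chain with
\begin{equation}\label{markov}
\bbP\big(X(r)=Y\mid X(r-1)=X\big)=\alpha_r^{|Y|-|X|}\,\frac{h_Y(\beta)}{h_X(\beta)}\prod_{j=1}^N(1-\alpha_r\beta_j)
\end{equation}
for $x_1\le y_1<x_2\le\dots<x_N\le y_N$. We study the point process $\{(s,x):s\ge1,\ x\in X(s)\}$. Convergence of such processes means convergence of all correlation functions.

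\subsection{The process for finite $N$}

For $y\in\bbZ\setminus A_N$, let
\[
Q_y(z)=\sum_{b\in A_N\cup\{y\}}c_b(y)z^b,\qquad c_y(y)=1,
\]
be the unique such combination that vanishes at $\beta_1,\dots,\beta_N$, counted with multiplicity. For $y\in A_N$ put $Q_y=0$. All other $c_b(y)$ are zero.

Write $[z^m]$ for a Laurent coefficient at the origin. For a sequence $\gamma$ of positive numbers set
\[
e^\gamma_{s,t}(m)=[z^m]\prod_{r=s+1}^t(1-\gamma_rz),\qquad
H^\gamma_s(\zeta)=\frac1{2\pi\ii}\oint\frac{w^{\zeta+s-1}\,dw}{\prod_{r=1}^s(w-\gamma_r)},
\]
where the contour lies in $\Re w>0$ and surrounds $\gamma_1,\dots,\gamma_s$. For integers $m\ge0$ we have $H_s^\gamma(m)=[z^m]\prod_{r\le s}(1-\gamma_rz)^{-1}$. We omit the superscript when $\gamma=\alpha$.

By \cite[Theorem 2.1]{BD}, the process at times $s\le N$ is determinantal with kernel
\begin{equation}\label{BDkernel}
\begin{split}
K_N(s_1,x_1;s_2,x_2)={}&-\one_{s_1>s_2}[z^{x_1-x_2}]\prod_{r=s_2+1}^{s_1}(1-\alpha_rz)^{-1}\\
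&+\sum_{m=0}^{s_2}e_{0,s_2}(m)\,[z^{x_1}]\frac{z^{x_2+m}-Q_{x_2+m}(z)}{\prod_{r=1}^{s_1}(1-\alpha_rz)}.
\end{split}
\end{equation}
Here we have recognized the sum over $j$ in their formula as the combination of the $z^a$, $a\in A_N$, that interpolates $z^y$ at the drifts. The formula extends to repeated drifts by continuity. It also holds at heights below $\min A_N$: among such points, one with the smallest time gives a zero row in the determinant. Collecting terms,
\begin{equation}\label{KN}
\begin{gathered}
K_N(s_1,x_1;s_2,x_2)=\one_{s_1\le s_2}\,e_{s_1,s_2}(x_1-x_2)-\sum_{m=0}^{s_2}e_{0,s_2}(m)J(s_1,x_1;x_2+m),\\
J(s,x;y)=\sum_{b\le x}c_b(y)H_s(x-b).
\end{gathered}
\end{equation}

\subsection{The limiting process}

For $S\subset\bbZ$ let
\[
\Pi_S(\zeta)=\zeta^{\one_{0\in S}}\prod_{a\in S\setminus\{0\}}\Big(1-\frac\zeta a\Big)e^{\zeta/a}.
\]

\begin{definition}
For a sequence $\gamma$ of positive numbers and a set $S\subset\bbZ$ with at least $s_1$ points, put
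\begin{equation}\label{Klim}
\begin{split}
\bbK_S^\gamma(s_1,x_1;s_2,x_2)={}&\one_{s_1\le s_2}\,e^\gamma_{s_1,s_2}(x_1-x_2)\\
&-\sum_{m=0}^{s_2}e^\gamma_{0,s_2}(m)\,\frac{\Pi_S(x_2+m)}{2\pi\ii}
\int_{x_1+\frac12+\ii\bbR}\frac{H^\gamma_{s_1}(x_1-\zeta)\,d\zeta}{(\zeta-x_2-m)\,\Pi_S(\zeta)}.
\end{split}
\end{equation}
Vertical lines are oriented upwards.
\end{definition}

We write $A_N\to\cA$ if, on each bounded interval, the two sets agree for all large $N$.

\begin{proposition}\label{prop:equal}
If $\beta_j\equiv\beta$ and $\theta=\beta\exp(-\sum_{a\in A_N\setminus\{0\}}1/a)$, then $\theta^{x_1-x_2}K_N=\bbK^{\theta\alpha}_{A_N}$ at times up to $N$. If $A_N\to\cA$ and $\cA$ is infinite, then $\bbK^\gamma_{A_N}\to\bbK^\gamma_\cA$ pointwise. For every infinite $\cA$ and every positive sequence $\gamma$, the function $\bbK_\cA^\gamma$ is the kernel of a determinantal process on $\bbN\times\bbZ$.
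\end{proposition}

For $0<\theta<\infty$ let $\bbP_{\cA,\theta}$ be the process with kernel $\bbK_\cA^{\theta\alpha}$. We complete the family by two deterministic processes: the configuration at time $s$ is $\cA$ under $\bbP_{\cA,0}$ and is $\cA-s$ under $\bbP_{\cA,\infty}$.

From now on $\cA$ is infinite. We exclude the trivial case $\cA=\bbZ$, in which every site stays occupied. Fix $a_*\in\cA$ and $y_*\in\bbZ\setminus\cA$. When $a_*\in A_N$ and $y_*\notin A_N$, define the \emph{effective drift}
\begin{equation}\label{theta}
\theta_N=\exp\Big(-\sum_{a\in A_N\setminus\{0\}}\frac1a\Big)
\left(\frac{I\big((A_N\setminus\{a_*\})\cup\{y_*\}\big)}{I(A_N)}\right)^{1/(y_*-a_*)}.
\end{equation}
For equal drifts this is the number $\theta$ of Proposition \ref{prop:equal}. Finally, let $\bar\beta_N\in(0,1]$ be given upper bounds for the drifts, and put
\[
M_N=\sum_{a\in A_N,\ a>0}\frac1a.
\]
The choice $\bar\beta_N=1$ places no restriction on the drifts. Our main result is the following.

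\begin{theorem}\label{th:main}
Suppose that $A_N\to\cA$ and
\begin{equation}\label{muntz}
\bar\beta_N\,e^{-M_N}\to0.
\end{equation}
Let $\beta_j=\beta_j(N)\in(0,\bar\beta_N)$ be arbitrary. Along any subsequence on which $\theta_N\to\theta\in[0,\infty]$, the process converges to $\bbP_{\cA,\theta}$. If $0<\theta<\infty$, then moreover
\[
\theta^{x_1-x_2}K_N(s_1,x_1;s_2,x_2)\to\bbK_\cA^{\theta\alpha}(s_1,x_1;s_2,x_2)
\]
for all $(s_j,x_j)\in\bbN\times\bbZ$.
\end{theorem}

Since $[0,\infty]$ is compact, every limit point of the process is one of the $\bbP_{\cA,\theta}$. Condition \eqref{muntz} holds whenever $\sum_{a\in\cA,\,a>0}1/a=\infty$. This covers all periodic sets, and also sets as sparse as the primes. It also holds for any starting points if the drifts tend to zero uniformly.

The theorem has a quantitative form.

\begin{theorem}\label{th:rate}
Fix $L>1$ and two points $(s_1,x_1),(s_2,x_2)$. There is a constant $C$, depending only on these and on $\cA,\alpha,a_*,y_*$, with the following property. Suppose that $R\ge C$, that $A_N$ agrees with $\cA$ on $[-R,R]$, that $0<\beta_j<\bar\beta_N$ and $L^{-1}\le\theta_N\le L$, and that
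\begin{equation}\label{Rcond}
\sum_{a\in A_N\setminus\{0\},\ a\ge-R}\frac1a>6+\log\frac{\bar\beta_N}{\theta_N}.
\end{equation}
Then
\[
\big|\theta_N^{x_1-x_2}K_N(s_1,x_1;s_2,x_2)-\bbK_\cA^{\theta_N\alpha}(s_1,x_1;s_2,x_2)\big|\le C/R.
\]
\end{theorem}

The next result shows that \eqref{muntz} cannot be weakened for any sequence of initial conditions.

\begin{theorem}\label{th:converse}
Suppose that $A_N\to\cA$ and that \eqref{muntz} fails. Then there are drifts $\beta_j(N)\in(0,\bar\beta_N)$ for which the process has a limit point different from every $\bbP_{\cA,\theta}$, $0\le\theta\le\infty$.
\end{theorem}

\subsection{The staircase}

For equidistant starting points the effective drift can be computed.

\begin{corollary}\label{cor}
Let $k\ge2$, $k_j=k(j-1)$ and $x(N)=km$, where $0<m=m(N)<N$ and $N-m\to\infty$. For arbitrary drifts in $(0,1)$, let $\vartheta_N>0$ solve
\[
\sum_{j=1}^N\frac{\vartheta_N^k}{\vartheta_N^k+\beta_j^k}=m.
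\]
If $\vartheta_N\to\vartheta\in(0,\infty)$, then $\theta_N\to\vartheta$, with $a_*=0$ and $y_*=1$, and
\[
\theta_N^{x_1-x_2}K_N=\bbK_{k\bbZ}^{\theta_N\alpha}+O\big(1/(N-m)\big)
\]
at each pair of points. The order of this error cannot be improved in general.
\end{corollary}

\begin{remark}
If $\beta_j\equiv\beta$ and $m/N\to\xi\in(0,1)$, then $\vartheta=\beta(\xi/(1-\xi))^{1/k}$. This is the setting of \cite[Theorem 2.7]{BD}, and every $\vartheta>0$ arises in it. By uniqueness of limits, $\bbK_{k\bbZ}^{\vartheta\alpha}$ is therefore the kernel $\bbK_k^{\vartheta\alpha}$ of \cite[Definition 2.6]{BD}.
\end{remark}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:equal}}

The function $H_s(\zeta)$ is the divided difference of $w^{\zeta+s-1}$ at $\alpha_1,\dots,\alpha_s$. By the Hermite--Genocchi formula it equals $(\zeta+1)\cdots(\zeta+s-1)/(s-1)!$ times an average of $w^\zeta$ over points $w$ in the convex hull of the $\alpha_r$. Hence $H_s(\zeta)=O((1+|\zeta|)^{s-1})$ when $\Re\zeta$ is bounded below. Also
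\begin{equation}\label{Hvalues}
H_s(0)=1,\qquad H_s(-m)=0\ \ (0<m<s),\qquad H_s(-s)=\frac{(-1)^{s-1}}{\alpha_1\cdots\alpha_s}.
\end{equation}
For $y\notin A_N$ we write $c_b=c_b(y)$ and split
\begin{equation}\label{split}
\begin{gathered}
J(s,x;y)=\Sigma+\sum_{y\le b\le x}c_bH_s(x-b)-\sum_{x<b<y}c_bH_s(x-b),\\
\Sigma=\sum_{b<y}c_bH_s(x-b).
\end{gathered}
\end{equation}
For a set $S\not\ni y$ with at least $s$ points, and $\lambda\in\bbR$, put
\[
\phi_S(\zeta;\lambda)=\frac{e^{\lambda(y-\zeta)}\,\Pi_S(y)}{(\zeta-y)\,\Pi_S(\zeta)},\qquad
T_S(\lambda)=\frac1{2\pi\ii}\int_{y-\frac12+\ii\bbR}\phi_S(\zeta;\lambda)H_s(x-\zeta)\,d\zeta.
\]

\begin{lemma}\label{lem:T}
Let $y\notin\cA$, and let $[-W,W]$ contain $y$ and at least $s+2$ points of $\cA$. Uniformly in $\lambda$, in $R\ge W$ and in all $S$ that agree with $\cA$ on $[-R,R]$,
\[
|T_S(\lambda)|\le Ce^{\lambda/2},\qquad |T_S(\lambda)+H_s(x-y)|\le Ce^{-\lambda/2},\qquad
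|T_S(\lambda)-T_\cA(\lambda)|\le\frac{Ce^{\lambda/2}}R.
\]
In particular $T_S$ is uniformly bounded. The function $T_\cA$ is of class $C^2$. The residues of $\phi_S$ and $\phi_\cA$ at points of $[-W,W]$ agree up to a factor $1+O(1/R)$.
\end{lemma}

\begin{proof}
Let $\zeta$ lie in a fixed vertical strip, at distance at least $1/2$ from $\bbZ$. The modulus of $(1-\zeta/a)e^{\zeta/a}$ is at least its modulus at $\Re\zeta$, which exceeds $\exp(-C/a^2)$ for large $|a|$. Each of the finitely many other factors of $\Pi_S$ is at least $c(1+|\zeta|)$ in modulus. Hence
\begin{equation}\label{decay}
|\Pi_S(\zeta)|\ge c(1+|\zeta|)^{s+2},
\end{equation}
and the integrand of $T_S$ is $O(e^{\lambda(y-\Re\zeta)}(1+|\zeta|)^{-4})$. This gives the first bound and the differentiability. Moving the line across the pole at $y$ to $\Re\zeta=y+\frac12$ gives the second bound.

Let $F$ be the product of the factors of $\Pi_S$ with $|a|>R$. Then $1/F$ is bounded, and $\log F=O(|\zeta|^2/R)$ for $|\zeta|^2\le R$. Thus $1/F=1+O((1+|\zeta|)^2/R)$ throughout. The same holds for $\cA$, and the remaining claims follow.
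\end{proof}

We have $H_s^{\theta\alpha}(\zeta)=\theta^\zeta H_s(\zeta)$ and $e^{\theta\alpha}_{s,t}(m)=\theta^me_{s,t}(m)$. Moving the line in \eqref{Klim} to $\Re\zeta=y-\frac12$, where $y=x_2+m$, we obtain the following description.
\begin{itemize}
\item[$(*)$] The function $\theta^{x_2-x_1}\bbK_S^{\theta\alpha}$ is given by \eqref{KN} and \eqref{split}, with $\Sigma$ replaced by $T_S(\log\theta)$ and $c_b$ by $\Res_{\zeta=b}\phi_S(\zeta;\log\theta)$. The terms with $y\in S$ vanish.
\end{itemize}

Suppose now that $S$ is finite and that $\lambda=\log\beta-\sum_{a\in S\setminus\{0\}}1/a$ with $0<\beta\le1$. With $P(\zeta)=\prod_{a\in S}(\zeta-a)$ we have
\begin{equation}\label{finiteS}
\phi_S(\zeta;\lambda)=\frac{\beta^{y-\zeta}P(y)}{(\zeta-y)P(\zeta)},\qquad
T_S(\lambda)=\sum_{b<y}H_s(x-b)\Res_{\zeta=b}\phi_S(\zeta;\lambda).
\end{equation}
The second identity, for $S$ with at least $s$ points, follows by closing the contour on the left, where the integrand is $O(|\zeta|^{-2})$.

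\begin{proof}[Proof of Proposition \ref{prop:equal}]
Take $S=A_N$ in \eqref{finiteS}. The residues of $\zeta^j/((\zeta-y)P(\zeta))$ sum to zero for $0\le j<N$. Hence $\sum_bz^b\Res_{\zeta=b}\phi_S$ has an $N$-fold zero at $z=\beta$, and so it equals $Q_y$. The first claim now follows from $(*)$ and \eqref{finiteS}.

Given $\gamma$ and a finite range of times, choose $\theta$ so large that $\gamma_r/\theta<1$ in that range, and use these numbers as the $\alpha_r$. The second claim follows from $(*)$ and Lemma \ref{lem:T}. For the third, take as starting points the points of $\cA\cap[-R,R]$ and all integers in $[-R',-R)$. Choose $R'$ so large that $\beta=\theta\exp(\sum_{a\ne0}1/a)<1$, and let $R\to\infty$. The minors of $\bbK_\cA^\gamma$ are then limits of correlation functions on a discrete space, so they define a point process.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:rate}}

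We write $A=A_N$ and $\bar\beta=\bar\beta_N$. The quantities $K_N$ and $\theta_N$ are continuous in the drifts, so we may assume that the drifts are distinct. Put $u_j=\log(\beta_j/\bar\beta)<0$. We use Descartes' rule of signs for exponential sums \cite[Part V]{PS}: the number of real zeros, with multiplicity, is at most the number of sign changes of the coefficients.

Fix $y\notin A$ and let $B=A\cup\{y\}=\{b_0<\dots<b_N\}$. Put
\[
\omega_n(t)=\prod_{i<n}(t-b_i),\qquad \omega=\omega_{N+1},\qquad G(b)=G_y(b)=\bar\beta^{\,b}\,I(B\setminus\{b\})>0\quad(b\in B).
\]
By Cramer's rule,
\begin{equation}\label{cramer}
c_b=\bar\beta^{\,y-b}\,\frac{G(b)}{G(y)}\,\frac{\omega'(y)}{\omega'(b)}.
\end{equation}
Let $q_n(u)$ be the divided difference of $t\mapsto G(t)e^{tu}$ at $b_0,\dots,b_n$, and let $d_n=q_n(0)$. Then
\begin{equation}\label{newton}
q_{n-1}=q_n'-b_nq_n,\qquad G(b)=\sum_{n=0}^Nd_n\omega_n(b)\quad(b\in B).
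\end{equation}
By \eqref{cramer}, $q_N(u)$ is a multiple of $Q_y(\bar\beta e^u)$, so it vanishes at $u_1,\dots,u_N$. The whole argument rests on the following lemma.

\begin{lemma}\label{lem:r}
All the $d_n$ are positive. With $d_{-1}=0$, the numbers $r_n=b_n+d_{n-1}/d_n$ satisfy $r_n\ge r_{n-1}+1$ for $1\le n\le N$.
\end{lemma}

\begin{proof}
By \eqref{newton} and Rolle's theorem, $q_n$ has at least $n$ negative zeros. It is a sum of $n+1$ exponentials, so these zeros are simple and there are no others. The zeros of $q_{n-1}$ separate those of $q_n$. The leading coefficient of $q_n$ is positive, so $q_n>0$ to the right of its largest zero $u^*$. In particular $d_n>0$. Note also that $r_n=q_n'(0)/q_n(0)$.

Write $q_n=\sum_{i\le n}g_ie^{b_iu}$, where the $g_i$ alternate in sign. For $\kappa>0$,
\[
\kappa q_n-e^uq_{n-1}=\sum_{i\le n}g_i\Big(\kappa e^{b_iu}+(b_n-b_i)e^{(b_i+1)u}\Big).
\]
Since $b_i+1\le b_{i+1}$, the coefficients have at most $n$ sign changes. Thus $\psi=e^uq_{n-1}/q_n$ takes the value $\kappa$ at most $n$ times.

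In each of the $n-1$ intervals between consecutive zeros of $q_n$, the function $\psi=e^u(q_n'/q_n-b_n)$ runs from $+\infty$ to $-\infty$. Hence it takes each positive value at most once on $(u^*,\infty)$. It is positive there and tends to $+\infty$ at $u^*$, so it is decreasing. Therefore $0\ge(\log\psi)'(0)=1+r_{n-1}-r_n$.
\end{proof}

For $b\in B$, the lemma and \eqref{newton} allow us to define a random index $\nu$ by
\[
\bbP^y_b(\nu=n)=d_n\omega_n(b)/G(b).
\]
It satisfies $b_\nu\le b$. Let $A^{(n)}$ be $A$ with its $n$ lowest points deleted, and put
\[
\lambda_n=\log\bar\beta-\sum_{a\in A^{(n)}\setminus\{0\}}\frac1a,\qquad
\tau_n=\sum_{b<y}H_s(x-b)\Res_{\zeta=b}\phi_{A^{(n)}}(\zeta;\lambda_n).
\]
For $b_n\le y$ we have $\omega(t)=\omega_n(t)(t-y)\prod_{a\in A^{(n)}}(t-a)$. Inserting the expansion \eqref{newton} into \eqref{cramer}, and using the first formula in \eqref{finiteS}, gives
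\[
c_b=\bbE^y_y\Res_{\zeta=b}\phi_{A^{(\nu)}}(\zeta;\lambda_\nu)\qquad(b<y).
\]
This is the average over systems with equal drifts mentioned in the Introduction. In particular,
\begin{equation}\label{mixture}
\Sigma=\bbE^y_y\,\tau_\nu.
\end{equation}
From \eqref{cramer} and \eqref{theta} we also get
\begin{equation}\label{ctheta}
c_b=\frac{G(b)}{G(y)}\Res_{\zeta=b}\phi_A(\zeta;\lambda_0),\qquad
\log\theta_N=\lambda_0-\frac{\log G_{y_*}(y_*)-\log G_{y_*}(a_*)}{y_*-a_*}.
\end{equation}

Now fix a window $[-W,W]$ that contains $a_*$, $y_*$, the heights $x_1$ and $x_2,\dots,x_2+s_2$, and at least $s_1+2$ points of $\cA$. Below, $s=s_1$ and $x=x_1$, and $y,y'$ are points of the window that are not in $\cA$. We assume that $R$ is large in terms of $W$ and that $A$ agrees with $\cA$ on $[-R,R]$. Constants do not depend on $N$, $R$, $A$ or the drifts.

Let $n_R$ be the number of points of $A$ below $-R$, and define $n_W$ in the same way. Put
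\[
\Lambda(n)=\lambda_{\min(n,n_R)},\qquad \lambda_*=\lambda_{n_R},\qquad \mu_y=\bbE^y_y\,\Lambda(\nu).
\]
The function $\Lambda$ does not depend on $y$. For $n<n_R$ it decreases by $1/|b_n|<1/R$ from $n$ to $n+1$, and afterwards it is constant. Since $\sum_{i<n_R}b_i^{-2}=O(1/R)$, for $t,t'$ in the window we have
\begin{equation}\label{omega}
\frac{\omega_n(t)}{\omega_n(t')}=\exp\Big((t-t')(\lambda_0-\lambda_n)+O(1/R)\Big)\qquad(n\le n_R).
\end{equation}

We also need bounds on $\tau_n$. For $n\le n_W$, formula \eqref{finiteS} gives $\tau_n=T_{A^{(n)}}(\lambda_n)$, and Lemma \ref{lem:T} applies. For $n>n_W$, only points $b<y$ in the window contribute to $\tau_n$. Each residue is then at most
\[
C\bar\beta^{\,y-b}\prod_{a\in A,\ a>W}\Big(1-\frac{y-b}{a-b}\Big)\le C\big(\bar\beta e^{-M_N}\big)^{y-b}
\]
in modulus. As $\lambda_n\le\Lambda(n)$ for $n\le n_W$, we obtain, for all $n$ with $b_n\le y$,
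\begin{equation}\label{taubound}
|\tau_n|\le C\min\big(1,e^{\Lambda(n)/2}\big)+C\bar\beta e^{-M_N}\le 2C.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $b,b'$ be points of $B$ in the window.
\begin{enumerate}
\item[(a)] $\bbE^y_b(\Lambda(\nu)-\mu_y)^2\le20/R$.
\item[(b)] If $b<b'$, then $\lambda_0-\dfrac{\log G(b')-\log G(b)}{b'-b}\le\mu_y+1$.
\item[(c)] If $\mu_y\ge\lambda_*+2$, then $G(b)/G(y)=e^{(b-y)(\lambda_0-\mu_y)}\,(1+O(1/R))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w_n=\bbP^y_b(\nu=n)$ and $v_n=w_n(b-b_n)$, with $v_{-1}=0$. Note that $v_N=0$. The definition of $r_n$ gives $w_n(r_n-b)=v_{n-1}-v_n$. Hence, for any function $f$,
\begin{equation}\label{stein}
\bbE^y_b\big[(r_\nu-b)f(\nu)\big]=\sum_{n<N}w_n(b-b_n)\big(f(n+1)-f(n)\big).
\end{equation}
Let $n^*$ be the first index with $r_n\ge0$, or $n^*=N$ if there is none. It does not depend on $b$. Take $f(n)=\Lambda(n^*)-\Lambda(n)$. The right side of \eqref{stein} is at most $2$, because $(b-b_n)/|b_n|\le2$ for $n<n_R$.

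On the left side, $f(n)$ vanishes or has the sign of $n-n^*$, and $|n-n^*|\ge R|f(n)|$. By Lemma \ref{lem:r}, $r_nf(n)\ge(|n-n^*|-1)|f(n)|$. Therefore
\[
(r_n-b)f(n)\ge Rf(n)^2-(W+1)|f(n)|\ge\frac R2f(n)^2-\frac{(W+1)^2}{2R}.
\]
For $R\ge(W+1)^2$ we conclude that $\bbE^y_b(\Lambda(\nu)-\Lambda(n^*))^2\le5/R$. The case $b=y$ gives $|\mu_y-\Lambda(n^*)|\le\sqrt{5/R}$, and (a) follows.

(b) The ratio $\omega_n(b')/\omega_n(b)$ increases with $n$ as long as $b_n\le b$. By \eqref{newton} and \eqref{omega},
\[
\frac{G(b')}{G(b)}\ge\bbE^y_b\frac{\omega_\nu(b')}{\omega_\nu(b)}\ge\bbE^y_b\exp\Big((b'-b)(\lambda_0-\Lambda(\nu))-O(1/R)\Big).
\]
Now use Jensen's inequality and (a).

(c) The set $V=\{n:|\Lambda(n)-\mu_y|\le1\}$ contains only indices $n<n_R$. By (a), it has probability $1-O(1/R)$ under $\bbP^y_b$. We have
\[
G(b)\,\bbP^y_b(\nu\in V)=G(y)\,\bbE^y_y\big[\omega_\nu(b)/\omega_\nu(y);\ \nu\in V\big].
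\]
Insert \eqref{omega} and expand to first order in $\Lambda(\nu)-\mu_y$. The remainder contributes $O(1/R)$ by (a). So does the linear term: its full expectation is zero, and $|\Lambda-\mu_y|\le(\Lambda-\mu_y)^2$ outside $V$.
\end{proof}

So far each $y$ has its own parameter $\mu_y$. We now show that these parameters agree.

\begin{lemma}\label{lem:link}
We have $|\mu_y-\mu_{y'}|\le2$. If both numbers are at least $\lambda_*+3$, then $\mu_y-\mu_{y'}=O(1/R)$.
\end{lemma}

\begin{proof}
Let $\ell=y'-y>0$. In this proof $b_0<\dots<b_{N+1}$ are the points of $\widetilde B=A\cup\{y,y'\}$, and $\omega_n$ is formed from them. This changes nothing for $n\le n_R$. Define two functions on $\widetilde B$ by
\[
g_1(t)=(t-y')G_y(t),\qquad g_2(t)=(t-y)G_{y'}(t),
\]
with $g_1(y')=g_2(y)=0$. Write $g_p=\sum_nd^{(p)}_n\omega_n$.

\emph{Step 1: the minors $\Delta_{ij}=d_i^{(1)}d_j^{(2)}-d_j^{(1)}d_i^{(2)}$, $i<j$, are all $\ge0$ or all $\le0$.} By a theorem of Gantmacher and Krein \cite[Theorem 1.1]{Kp}, this holds for a basis of a two-dimensional space of sequences if every sequence in the space has at most one sign change. We check this condition by the Budan--Fourier argument.

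Let $g$ be in the span of $g_1$ and $g_2$. By density we may assume that $g(b_0)\ne0$. Form $q_n$ from $g$ as before. Then no $q_n$ vanishes identically, and $q_{N+1}$ vanishes at $u_1,\dots,u_N$. Choose $u_*\in(\max_j u_j,0)$ such that $q_n(u_*)\neq0$ for all $n$, and such that $q_n(u_*)$ has the sign of $q_n(0)$ whenever $q_n(0)\ne0$.

Let $Z_n$ be the number of distinct zeros of $q_n$ below $u_*$. Rolle's theorem gives $Z_{n-1}\ge Z_n-1$. If $q_n(u_*)q_{n-1}(u_*)<0$ and $Z_n>0$, then $e^{-b_nu}q_n$ has a further critical point between its last such zero and $u_*$. So $Z_{n-1}\ge Z_n$ at every sign change. Since $Z_{N+1}\ge N$ and $Z_0=0$, there is at most one sign change.

\emph{Step 2: a coupling.} For distinct $t,t'\in\widetilde B$ put
\[
\Gamma(t,t')=\frac{g_1(t)g_2(t')-g_2(t)g_1(t')}{t'-t}=\sum_{i<j}\Delta_{ij}\Gamma_{ij}(t,t'),
\]
where, by telescoping,
\begin{equation}\label{Gij}
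\Gamma_{ij}(t,t')=\frac{\omega_i(t)\omega_j(t')-\omega_j(t)\omega_i(t')}{t'-t}=\sum_{n=i}^{j-1}\omega_n(t)\,\frac{\omega_i(t')\omega_j(t')}{\omega_{n+1}(t')}.
\end{equation}
The last fraction is a polynomial in $t'$. The function $\Gamma$ is symmetric. Moreover $\Gamma(\cdot,y')$ and $\Gamma(\cdot,y)$ are nonzero multiples of $G_y$ and $G_{y'}$. So \eqref{Gij} yields the Newton coefficients of both functions for $n<n_R$.

Pairs with $\omega_j(y')=0$ also have $\omega_j(y)=0$. They contribute neither to these coefficients nor to $\Gamma(y,y')$, and we discard them. For the remaining indices, $\rho_n=\omega_n(y)/\omega_n(y')$ is nonnegative and nonincreasing, and
\[
\ell\,\Gamma_{ij}(y,y')=\omega_i(y')\omega_j(y')(\rho_i-\rho_j)\ge0.
\]
By Step 1, $\pi_{ij}=\Delta_{ij}\Gamma_{ij}(y,y')/\Gamma(y,y')$ is a probability distribution on pairs $i<j$. Using \eqref{Gij} and $\ell\,\omega_n(y)/\omega_{n+1}(y')=\rho_n-\rho_{n+1}$, we find for $n<n_R$ that
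\begin{equation}\label{coupling}
\begin{aligned}
\bbP^y_y(\nu=n)&=\sum_{i\le n<j}\pi_{ij}\,\frac{\rho_n-\rho_{n+1}}{\rho_i-\rho_j},\\
\bbP^{y'}_{y'}(\nu=n)&=\sum_{i\le n<j}\pi_{ij}\,\frac{\rho_n-\rho_{n+1}}{\rho_i-\rho_j}\cdot\frac{\rho_i\rho_j}{\rho_n\rho_{n+1}}.
\end{aligned}
\end{equation}
In each line, the coefficients of $\pi_{ij}$ telescope over $i\le n<\min(j,n_R)$. Their sum is at most $1$, with equality if $j\le n_R$.

Draw $(i,j)$ from $\pi$. Then draw two indices with these conditional probabilities, placing any remaining mass at $n_R$. Let $Y$ and $Y'$ be the values of $\Lambda$ at the two indices. They have the laws of $\Lambda(\nu)$ under $\bbP^y_y$ and $\bbP^{y'}_{y'}$, and both lie in $[\Lambda(j),\Lambda(i)]$. By Lemma \ref{lem:conc}(a), both have variance $O(1/R)$.

\emph{Step 3: comparison of the means.} By \eqref{omega},
\begin{equation}\label{rho}
\log\rho_n=\ell(\Lambda(n)-\lambda_0)+O(1/R)\qquad(n\le n_R).
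\end{equation}
Suppose that $\Lambda(i)-\Lambda(j)>1$. Let $m_1$ and $m_2$ be the first indices at which $\Lambda$ has fallen below $\Lambda(i)$ by at least $1/3$ and $2/3$. Given $(i,j)$, the index that defines $Y$ is less than $m_1$ with probability at least $1-\rho_{m_1}/\rho_i$. It is at least $m_2$ with probability at least $(\rho_{m_2}-\rho_j)/\rho_i$. By \eqref{rho} and the monotonicity of $\rho$, both numbers are bounded below. Hence $\Var(Y\mid i,j)\ge c>0$ for such pairs.

Since $\bbE\Var(Y\mid i,j)\le\Var Y$, these pairs have total probability $O(1/R)$. For all other pairs $|Y-Y'|\le1$. Chebyshev's inequality now gives $|\mu_y-\mu_{y'}|\le2$.

Assume next that $\mu_y\ge\lambda_*+3$. Let $\mathcal E$ be the event that $\Lambda(i)-\Lambda(j)\le1$ and $\Lambda(j)>\lambda_*$. If only the second condition fails, then $Y\le\lambda_*+1$. So $\bbP(\mathcal E^c)=O(1/R)$. The Cauchy--Schwarz inequality gives
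\[
\bbE\big[|Y'-Y|;\mathcal E^c\big]\le\bbE\big[|Y'-\mu_{y'}|+|Y-\mu_y|+2;\ \mathcal E^c\big]=O(1/R).
\]
On $\mathcal E$ we have $j<n_R$. By \eqref{coupling} and \eqref{rho}, the ratio of the two conditional laws is
\[
D=\exp\big(\ell(\Lambda(i)+\Lambda(j)-2Y)\big)+O(1/R).
\]
Up to $O(1/R)$, this is a function of $Y$ with bounded Lipschitz constant, and $Y$ ranges over an interval of length at most $1$. Hence
\[
\bbE[Y'-Y\mid i,j]=\Cov(Y,D\mid i,j)=O\big(\Var(Y\mid i,j)+1/R\big).
\]
Averaging over $(i,j)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Condition \eqref{Rcond} says that $\log\theta_N>\lambda_*+6$. By \eqref{ctheta} and Lemma \ref{lem:conc}(b), $\mu_{y_*}\ge\lambda_*+5$. By Lemma \ref{lem:link}, every $\mu_y$ is at least $\lambda_*+3$ and equals $\mu_{y_*}+O(1/R)$. Lemma \ref{lem:conc}(c) and \eqref{ctheta} then give
\begin{equation}\label{mutheta}
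\mu_y=\log\theta_N+O(1/R)
\end{equation}
for all $y$ in the window. We have not yet used the bounds $L^{-1}\le\theta_N\le L$.

By \eqref{ctheta}, \eqref{mutheta} and Lemmas \ref{lem:T} and \ref{lem:conc}(c),
\[
c_b=\Res_{\zeta=b}\phi_\cA(\zeta;\log\theta_N)+O(1/R)\qquad(|b|\le W).
\]
Next we claim that, for all $n$ with $b_n\le y$,
\[
\tau_n=T_\cA(\mu_y)+T_\cA'(\mu_y)(\Lambda(n)-\mu_y)+O\big((\Lambda(n)-\mu_y)^2+1/R\big).
\]
If $|\Lambda(n)-\mu_y|\le1$, then $n<n_R$. So $A^{(n)}$ agrees with $\cA$ on $[-R,R]$ and $\tau_n=T_{A^{(n)}}(\Lambda(n))$, and the claim follows from Lemma \ref{lem:T} and Taylor's formula. Otherwise it follows from \eqref{taubound}.

Taking expectations in \eqref{mixture} gives $\Sigma=T_\cA(\log\theta_N)+O(1/R)$. The theorem now follows from $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $R=R_N\to\infty$ so slowly that $A_N$ agrees with $\cA$ on $[-R,R]$ and $R\bar\beta e^{-M_N}\to0$. Then
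\[
\lambda_*\le\log\bar\beta-M_N+1+\log R\to-\infty.
\]
If $0<\theta<\infty$, then \eqref{Rcond} holds for large $N$. Theorem \ref{th:rate} gives the convergence of the kernel, and conjugation by $\theta^x$ does not change its minors.

In the other two cases the limit is deterministic, so it suffices to treat the density. By \eqref{KN}, \eqref{Hvalues} and \eqref{split},
\begin{equation}\label{density}
1-K_N(s,x;s,x)=\sum_{0\le m\le s,\ x+m\notin A}e_{0,s}(m)\big(\one_{m=0}+\Sigma_m\big),
\end{equation}
where $\Sigma_m$ is $\Sigma$ for $y=x+m$.

Let $\theta=\infty$. Then \eqref{Rcond} holds for large $N$, and \eqref{mutheta} shows that $\mu_y\to\infty$. By Lemma \ref{lem:conc}(a), with probability tending to one we have $\nu<n_R$ and $\lambda_\nu\ge\mu_y-1$. Lemma \ref{lem:T}, \eqref{mixture} and \eqref{taubound} give $\Sigma_m\to-H_s(-m)$. By \eqref{Hvalues}, only $m=s$ survives in \eqref{density}, and the limit is $\one_{x+s\notin\cA}$.

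Let $\theta=0$. Suppose that some $\mu_y$ is bounded below along a subsequence. Then so is $\mu_{y_*}$, by Lemma \ref{lem:link}. Lemma \ref{lem:conc}(c) and \eqref{ctheta} give $\log\theta_N=\mu_{y_*}+o(1)$, a contradiction. Hence $\mu_y\to-\infty$, and $\Lambda(\nu)\to-\infty$ in probability. By \eqref{mixture}, \eqref{taubound} and \eqref{muntz}, $\Sigma_m\to0$. The limit of \eqref{density} is $\one_{x\notin\cA}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:converse}}

We first record a property of the limiting family. Let $a\in\cA$ and $y=a+1\notin\cA$. By \eqref{Klim},
\begin{equation}\label{move}
1-\bbK^\gamma_\cA(1,a;1,a)=\frac1{2\pi\ii}\int_{y-\frac12+\ii\bbR}\frac{\gamma_1^{y-\zeta}\,\Pi_\cA(y)}{(y-\zeta)\,\Pi_\cA(\zeta)}\,d\zeta.
\end{equation}
Let $\xi_b$, $b\in\cA$, be independent standard exponential variables, and put
\[
Z=\sum_{b\in\cA}\Big(\frac{\xi_b}{b-y}-\frac{\one_{b\neq0}}b\Big),
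\]
where the second term is omitted for $b=0$. The series converges almost surely, and $\bbE e^{(\zeta-y)Z}=\Pi_\cA(y)/\Pi_\cA(\zeta)$ for $|\Re\zeta-y|<1$. By Laplace inversion, \eqref{move} equals $\bbP(Z\le\log\gamma_1)$. This is positive, since the term $b=a$ is unbounded below. Thus the site $(1,a)$ is empty with positive probability under $\bbP_{\cA,\theta}$ for $0<\theta<\infty$. The same is clearly true for $\theta=\infty$.

\begin{proof}[Proof of Theorem \ref{th:converse}]
Pass to a subsequence on which $M_N$ is bounded and $\bar\beta_N$ is bounded away from zero. Then $\sum_{a\in\cA,\,a>0}1/a<\infty$. Call $a\in\cA$ \emph{free} if $a+1\notin\cA$. Since $\cA$ is infinite, either it has two free points $a_0<a_1$, or it is a half-line $\bbZ\cap(-\infty,a_1]$. In the second case put $a_0=a_1-1$.

Let $n$ be the number of points of $A_N$ in $[a_1,\infty)$. Take $n$ drifts equal to $\beta=\bar\beta_N/2$ and the others equal to $\delta$. As $\delta\to0$, the polynomial $h_X$ is asymptotic to a constant times the product of two such polynomials: that of the $n$ highest points of $X$, evaluated at $\beta$, and that of the remaining points, evaluated at $\delta$. By \eqref{markov}, the first two steps converge in law to the following process. The lower $N-n$ walkers stay in place, and the upper $n$ walkers form a system with equal drifts $\beta$. Choose $\delta=\delta_N$ so small that the total variation distance to this process is at most $1/N$.

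By \eqref{KN} and \eqref{finiteS}, in the upper system the site $(1,a_1)$ is empty with probability
\[
\alpha_1\beta\prod_{a\in A_N,\ a>a_1}\Big(1-\frac1{a-a_1}\Big).
\]
This is bounded away from zero. Take a limit point of the processes, which exists by compactness. In it, $(1,a_1)$ is empty with positive probability, so it is not $\bbP_{\cA,0}$. Also, $(1,a_0)$ and $(2,a_0)$ are almost surely occupied. If $a_0$ is free, this excludes all $\theta>0$ by the observation above.

If $\cA$ is a half-line, then $\theta=\infty$ is excluded because $a_0\notin\cA-2$. For $0<\theta<\infty$, Proposition \ref{prop:equal} shows that $\bbP_{\cA,\theta}$ is the limit of the systems that start from $\bbZ\cap(a_1-N,a_1]$ with equal drifts $\beta\sim\kappa/N$, for some $\kappa>0$. Consider the event that the top walker moves by one in the first step, the next walker moves by one in the second step, and nothing else moves in these steps. By \eqref{markov} its probability is
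\[
\alpha_1\alpha_2\binom N2\beta^2(1-\alpha_1\beta)^N(1-\alpha_2\beta)^N,
\]
which has a positive limit. On this event $(2,a_0)$ is empty. So these values of $\theta$ are excluded as well.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}
Since $\beta_j<1$, we have $m\ge N\vartheta_N^k/(1+\vartheta_N^k)\ge cN$. Hence $A_N\to k\bbZ$. By \eqref{ctheta},
\begin{equation}\label{c01}
-c_0(1)=\theta_N\Pi_{A_N}(1),\qquad \Pi_{A_N}(1)\to\frac k\pi\sin\frac\pi k.
\end{equation}
By continuity we may assume, in computing $c_0(1)$, that the numbers $w_j=\beta_j^k$ are distinct. Then $-c_0(1)$ is the coefficient of $w^m$ in the polynomial of degree less than $N$ that interpolates $w^{m+1/k}$ at the $w_j$. Let $p(w)=\prod_j(w-w_j)$, and let $p_m$ be its part of degree at most $m$. Lagrange's formula, followed by a deformation of the contour to the negative axis, gives
\[
-c_0(1)=-\sum_j\Res_{w=w_j}\frac{w^{1/k-1}p_m(w)}{p(w)}=\frac k\pi\sin\frac\pi k\int_0^\infty\frac{p_m(-v^k)}{p(-v^k)}\,dv.
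\]
The last integrand equals $\bbP(U_v\le m)$, where $U_v$ is a sum of independent Bernoulli variables with means $v^k/(v^k+\beta_j^k)$.

At $v=\vartheta_N$ the mean of $U_v$ is $m$. Its variance is $\sigma^2\ge(N-m)\vartheta_N^k/(1+\vartheta_N^k)$, which tends to infinity. Put $v=\vartheta_Ne^{t/k}$. The function $\chi(t)=\log\bbE e^{t(U_{\vartheta_N}-m)}$ satisfies $\chi(0)=\chi'(0)=0$ and $\chi''(t)=\Var U_v\ge\sigma^2e^{-|t|}$. Hence both $\bbP(U_v\le m)$ for $t>0$ and $\bbP(U_v>m)$ for $t<0$ are at most
\[
\bbE e^{-t(U_v-m)}=e^{-\chi(t)}\le\exp\big(-\sigma^2(|t|-1+e^{-|t|})\big).
\]
By dominated convergence the integral tends to $\vartheta$, and \eqref{c01} gives $\theta_N\to\vartheta$.

Now take $\bar\beta_N=1$ and $R=c'(N-m)$. The left side of \eqref{Rcond} is $k^{-1}\log(1/c')+O(1)$. For small $c'>0$ all hypotheses of Theorem \ref{th:rate} hold, and we obtain the stated error.

To see that its order is attained, take $k=2$, $N=2m+1$ and $\beta_j\equiv\beta$, so that $\theta_N=\beta$. By Proposition \ref{prop:equal}, $1-K_N(1,0;1,0)$ is the integral \eqref{move} for the set $A_N$, with $y=1$ and $\gamma_1=\alpha_1\beta$. For $|\zeta|\le N^{1/4}$,
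\[
\Pi_{A_N}(\zeta)=\Pi_{2\bbZ}(\zeta)\exp\big(\varepsilon\zeta^2/2+O(N^{-2})\big),\qquad \varepsilon=\sum_{a\in2\bbZ\setminus A_N}a^{-2}\sim\frac1N.
\]
The rest of the line contributes $o(1/N)$, because \eqref{decay} holds with any fixed exponent. The function $\Pi_{2\bbZ}(1)/\Pi_{2\bbZ}(1+t)=1/\cos(\pi t/2)$ is the Laplace transform of $f(u)=1/(\pi\cosh u)$. Therefore
\[
\bbK_{2\bbZ}^{\beta\alpha}(1,0;1,0)-K_N(1,0;1,0)=\frac{(2f-f')(\log\gamma_1)+o(1)}{2N}.
\]
Since $2f-f'=(2+\tanh)f>0$, the error is of exact order $1/N$.
\end{proof}

\end{document}
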